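\documentclass[12pt]{article}
\usepackage[textwidth=460pt,textheight=630pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\kb}{\kappa_{\rm b}}
\newcommand{\kc}{\kappa_{\rm c}}
\newcommand{\rb}{r_{\rm b}}
\newcommand{\rc}{r_{\rm c}}

\title{\bf Black holes without naked singularities\\ on an expanding $\mS^3$ in topo-GR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Vigneron, Szab\'o and Mourier found a static vacuum solution of topologically corrected general relativity (topo-GR) on $\mS^3$, in which a black hole is paired with a repulsive naked singularity. They left open whether the theory can describe black holes alone. We prove that it can when $\Lambda>0$. Given $N\geq1$ points of $\mS^3$ and positive masses up to half the Nariai mass, we construct a smooth expanding vacuum solution with black holes of these masses at these points. Every causal geodesic that stays outside the black holes is future complete. For $\Lambda=0$, we obtain the general static spherically symmetric vacuum solution in closed form. It has one more parameter than the known family and can have infinite volume, which disproves two conjectures of these authors. We also show, without symmetry, that positive energy excludes any moment of maximal expansion on $\mS^3$.
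\end{abstract}

\section{Introduction and motivations}

Topo-GR \cite{V24} adds to the Einstein equation a non-dynamical curvature fixed by the spatial topology. Its first inhomogeneous solution on $\mS^3$ is due to Vigneron, Szab\'o and Mourier \cite{VSM}:
\begin{equation}\label{VSM}
\dd s^2=-\frac{\sin(\chi-\chi_{\rm h}/2)}{\sin(\chi+\chi_{\rm h}/2)}\dd t^2+R_{\rm c}^2\left[\frac{\sin(\chi+\chi_{\rm h}/2)}{\sin(\chi-\chi_{\rm h}/2)}\dd\chi^2+\sin^2(\chi+\chi_{\rm h}/2)\,\dd\Omega^2\right].
\end{equation}
It was derived under the ansatz $g_{tt}g_{\chi\chi}={\rm const}$, and contains a black hole and a naked singularity of opposite mass. The main question raised in \cite{VSM} is whether the naked singularity can be removed by letting the sphere expand. The authors also conjectured that \eqref{VSM} is the general static spherically symmetric vacuum solution, that all solutions on $\mS^3$ have finite volume, and that positive mass requires non-staticity.

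The later work on exact solutions that we know of is spatially homogeneous \cite{VB}. Among earlier work, Tentyukov \cite{Ten} studied a static solution of the analogous equations with a hyperbolic reference geometry. Lechner, Husa and Aichelburg \cite{LHA} studied static solutions with a regular centre of the gravitating $SU(2)$ $\sigma$-model, to which our equations are locally equivalent. In general relativity (GR), the closest result is that of Hintz \cite{Hin}. He glued black holes of masses $M_i$ into de Sitter space at points $p_i\in\mS^3\subset\mR^4$, under the balance condition $\sum M_ip_i=0$. This condition excludes a single black hole.

Our main result, Theorem~\ref{main}, removes the naked singularity for every $\Lambda>0$. It allows any number of black holes, including one, with no balance condition.

Section~\ref{theory} recalls the field equations. Section~\ref{static} deals with the three conjectures. Section~\ref{expanding} constructs the expanding solutions, using three lemmas proved in the appendices. We discuss the scope of the results in Section~\ref{disc} and conclude in Section~\ref{concl}.

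\section{Topo-GR on the 3-sphere}\label{theory}

\subsection{The field equations}

Let $\phi:\mR\times\mS^3\to\mS^3$ be the projection and $\bar h$ the unit round metric. In geometric units, the field equation is
\begin{equation}\label{FE}
R_{\mu\nu}-\bar R_{\mu\nu}=8\pi\left(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\right)+\Lambda g_{\mu\nu},\qquad \bar R=2\,\phi^*\bar h .
\end{equation}
As in \cite{VSM}, the metric may be defined on only part of $\mR\times\mS^3$. The bi-connection condition requires $\bar R_{\mu\nu}-\frac12g^{\alpha\beta}\bar R_{\alpha\beta}\,g_{\mu\nu}$ to be divergence-free. This tensor is the stress tensor of the map $\phi$. Since $\dd\phi$ is onto, the condition says that $\phi$ is a wave map.

Vacuum solutions therefore solve the Einstein--$\sigma$-model equations, with the coupling constant of \cite{LHA} equal to one. Conversely, a solution $(g,\phi)$ of these equations is a solution of topo-GR provided there is a function $x^0$ for which $(x^0,\phi)$ is an embedding into $\mR\times\mS^3$. In particular, $\phi$ must not degenerate. The Kottler (Schwarzschild--de Sitter) metric, for which $\phi$ is constant, is not a solution of topo-GR on $\mS^3$.

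For $\Lambda=3H^2>0$, the expanding homogeneous vacuum solution is \cite{VP}
\begin{equation}\label{hom}
\dd s^2=(H\eta)^{-2}\left(-\dd\eta^2+\bar h\right),\qquad\eta<0 .
\end{equation}

\subsection{Spherical symmetry}

We write $\dd s^2=-e^{2\sigma}\dd U\dd V+r^2\dd\Omega^2$ and $\phi=(\chi,\theta,\varphi)$, so that $\bar R=2(\dd\chi^2+\sin^2\chi\,\dd\Omega^2)$. Here $\sigma,r,\chi$ are functions of $(U,V)$. The vacuum equations consist of the wave equations
\begin{align}
(r^2)_{UV}&=-\tfrac12e^{2\sigma}(\cos2\chi-\Lambda r^2),\label{Er}\\
\sigma_{UV}+r_{UV}/r+\chi_U\chi_V&=\tfrac14\Lambda e^{2\sigma},\label{Es}\\
(r^2\chi_U)_V+(r^2\chi_V)_U&=-\tfrac12e^{2\sigma}\sin2\chi,\label{Ec}
\end{align}
and the constraints $\CC_1=\CC_2=0$, where
\begin{equation}\label{con}
\CC_1:=r(r_{UU}-2\sigma_Ur_U+r\chi_U^2),\qquad \CC_2:=r(r_{VV}-2\sigma_Vr_V+r\chi_V^2).
\end{equation}
Equations \eqref{Er}--\eqref{Ec} imply $\partial_V\CC_1=\partial_U\CC_2=0$. We define $f$ and the mass $m$ by
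\[
f:=g^{\mu\nu}\partial_\mu r\,\partial_\nu r=1-2m/r-\Lambda r^2/3 .
\]

On a spherically symmetric spacelike slice, a prime denotes the derivative with respect to radial arclength, and a dot the derivative along the future unit normal. Thus $f=r'^2-\dot r^2$. If $l$ is the radial eigenvalue of the expansion tensor, the constraints on the slice are
\begin{align}
r''-l\dot r&=\frac{\cos2\chi-\Lambda r^2-f}{2r}-\frac r2(\chi'^2+\dot\chi^2),\label{Ham}\\
(\dot r)'-lr'&=-r\dot\chi\chi' .\label{Mom}
\end{align}
Where $r'>0$, we can use $r$ as coordinate on the slice. Given \eqref{Mom}, equation \eqref{Ham} is then equivalent to
\begin{equation}\label{mass}
\frac{\dd m}{\dd r}=\sin^2\chi+\frac{r^2f}{2}\left(\frac{\dd\chi}{\dd r}\right)^2+w,\qquad w:=\frac{r^2}{2}\left(\dot\chi-\dot r\frac{\dd\chi}{\dd r}\right)^2 .
\end{equation}

\section{Static solutions}\label{static}

\subsection{The general spherically symmetric solution}

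\begin{theorem}\label{gen}
Let $\dd s^2=-B_1\dd t^2+B_2\dd\chi^2+B_3\sin^2\chi\,\dd\Omega^2$, with $B_i(\chi)>0$, be a vacuum solution with $\Lambda=0$. After a rescaling of $t$, it has the form
\begin{equation}\label{gensol}
\dd s^2=-e^{2M\tau}\dd t^2+e^{-2M\tau}\left(W^4\dd\tau^2+W^2\dd\Omega^2\right),\qquad We^{i\chi}=\frac{\pm c}{\sinh[c(\tau+i\beta)]},
\end{equation}
with $W>0$, $\beta,M\in\mR$, $c\in\mathbb C$ and ${\rm Re}\,c^2=M^2$. The case $c=0$ is understood as a limit. Conversely, \eqref{gensol} is a solution on every interval where $0<\chi<\pi$ and $\chi_\tau\neq0$. The product $B_1B_2$ is constant if and only if $c^2$ is real.
\end{theorem}

\begin{proof}
Set $e^{2\nu}=B_1$, $W=re^\nu$ and $\dd\tau=\sqrt{B_1B_2}\,W^{-2}\dd\chi$. The metric then has the form \eqref{gensol}, with $\nu$ in place of $M\tau$. On functions of $\tau$ we have $r^2\Box=W^{-2}\partial_\tau^2$. The equation $R_{tt}=0$ and equations \eqref{Er} and \eqref{Ec} read $\Box\nu=0$, $r^2\Box\log r=\cos2\chi$ and $r^2\Box\chi=\sin2\chi$. Hence $\nu=M\tau$ after rescaling $t$, and $\zeta:=\log W+i\chi$ solves the complex Liouville equation
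\[
\zeta_{\tau\tau}=e^{2\zeta}.
\]
This has the first integral $c^2:=\zeta_\tau^2-e^{2\zeta}$. The only remaining equation is \eqref{Ham}. With the arclength element $Wr\,\dd\tau$, it becomes
\[
(W_\tau/W)^2-\chi_\tau^2-W^2\cos2\chi=M^2,
\]
that is, ${\rm Re}\,c^2=M^2$.

The function $\psi:=e^{-\zeta}$ satisfies $\psi_{\tau\tau}=c^2\psi$ and $\psi_\tau^2=c^2\psi^2+1$. So $\psi=\pm c^{-1}\sinh[c(\tau-\tau_0)]$ for some $\tau_0\in\mathbb C$. A translation of $\tau$ and a further rescaling of $t$ remove ${\rm Re}\,\tau_0$. All these steps are reversible. Finally, $B_1B_2=W^4/\chi_\tau^2$, and
\begin{equation}\label{ans}
\chi_\tau/W^2=-{\rm Im}(\bar\psi\psi_\tau),\qquad\left(\chi_\tau/W^2\right)_\tau=-{\rm Im}(c^2)/W^2 .
\end{equation}
This gives the last statement.
\end{proof}

\subsection{Horizons and volume}

The constant $M$ is the Komar mass. For $c=M>0$, $c\beta=\chi_{\rm h}/2$ and the lower sign, \eqref{gensol} gives $\cot\chi=-\tanh(M\tau)\cot(\chi_{\rm h}/2)$. This is \eqref{VSM} with $2M=R_{\rm c}\sin\chi_{\rm h}$. The other solutions with $c^2>0$ are its reflections, and $c=0$ gives the empty static sphere. Thus \eqref{VSM} is the subfamily ${\rm Im}\,c^2=0$, and is not the general solution.

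It does contain all the black holes. Indeed, let $c=a+ib$ with $a>0$ and $b\neq0$, so that $a>|M|$. The lapse $e^{M\tau}$ can only vanish as $|\tau|\to\infty$. In that limit $W\to0$, $r=We^{-M\tau}\to0$ and $|\chi_\tau|\to|b|$. The Ricci scalar, which is at least $2\chi_\tau^2/(Wr)^2$, then diverges. So the continuation of such a metric has no regular horizon.

Now take $\beta=0$, ${\rm Im}\,c^2<0$ and the upper sign. By \eqref{ans}, $\chi_\tau>0$ for $\tau>0$. Moreover $\chi\to0$ as $\tau\to0$, and $\chi_\tau\to|b|$ as $\tau\to\infty$. So $\chi$ maps some interval $(0,\tau_1)$ onto $(0,\pi)$, and we have a solution on $\mS^3$ minus its poles. As $\tau\to0$ we have $W\sim1/\tau$, and the volume $4\pi\int e^{-3M\tau}W^4\dd\tau$ diverges. This disproves the finite volume conjecture.

\subsection{Positive energy and staticity}

The third conjecture holds on $\mS^3$ for smooth solutions, in a stronger form and without symmetry.

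\begin{theorem}\label{nomax}
Let $\Sigma$ be a closed, connected, oriented spacelike hypersurface in a solution of \eqref{FE}, on which $\phi$ has nonzero degree. Let $n$ be its unit normal and $K_{ij}$ its extrinsic curvature. Suppose that ${\rm tr}\,K=0$ and $\rho:=8\pi T(n,n)+\Lambda\geq0$ on $\Sigma$. Then $K_{ij}=0$, $\rho=0$, $\dd\phi(n)=0$, and the induced metric is a constant multiple of $\phi^*\bar h$.
\end{theorem}

\begin{proof}
Let $\lambda_1,\lambda_2,\lambda_3$ be the singular values of $\dd\phi|_\Sigma$. By the Hamiltonian constraint, the scalar curvature of $\Sigma$ is
\begin{equation}\label{scal}
\mathcal R=K_{ij}K^{ij}+2\rho+2|\dd\phi(n)|^2+2\textstyle\sum_i\lambda_i^2 .
\end{equation}
We use Llarull's argument \cite{Lla}, in the spectral flow form of Li, Su and Wang \cite{LSW}. Identify $\mS^3$ with $SU(2)$, and twist the Dirac operator of $\Sigma$ by the connections $\dd+s\,\phi^{-1}\dd\phi$ on $\mathbb C^2$, for $0\leq s\leq1$. The spectral flow of this family is $\pm\deg\phi$ \cite{APS}. So one of these operators has a nonzero harmonic spinor $\Psi$.

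In an orthonormal frame diagonalising $\phi^*\bar h$, the components of the twisting curvature have norm $2s(1-s)\lambda_i\lambda_j\leq\frac12\lambda_i\lambda_j$. The Lichnerowicz formula gives
\[
0\geq\int_\Sigma|\nabla\Psi|^2+\tfrac14\Big(\mathcal R-2\sum_{i<j}\lambda_i\lambda_j\Big)|\Psi|^2 .
\]
The bracket is non-negative by \eqref{scal}. Hence $\Psi$ is parallel, so nowhere zero, and the bracket vanishes. This gives $K_{ij}=0$, $\rho=0$, $\dd\phi(n)=0$ and $\lambda_1=\lambda_2=\lambda_3$. The common value is positive, because $\dd\phi$ has rank three. So the induced metric is $u^4\phi^*\bar h$, with $u>0$ and $\mathcal R=6u^{-4}$. Comparing with $\mathcal R=u^{-5}(6u-8\bar\Delta u)$, we find that $u$ is harmonic, hence constant.
\end{proof}

A universe with $\rho\geq0$ and $\rho\not\equiv0$ therefore has no maximal Cauchy slice. This is an inhomogeneous counterpart, on $\mS^3$, of the absence of recollapse found for homogeneous models in \cite{VB}.

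\section{The expanding solution}\label{expanding}

\begin{theorem}\label{main}
Let $\Lambda>0$ and $\delta>0$. Let $p_1,\dots,p_N$ be distinct points of $\mS^3$, with $N\geq1$, and let $0<M_i\leq1/(6\sqrt\Lambda)$. There is a smooth vacuum solution of topo-GR on a region $\CM\subset\mR\times\mS^3$ with the following properties.
\begin{enumerate}
\item[(i)] The past boundary of $\CM$ is a smooth spacelike Cauchy hypersurface $\Sigma$, which $\phi$ maps diffeomorphically onto $\mS^3$.
\item[(ii)] Outside the balls of radius $\delta$ around the $p_i$, the solution is exactly \eqref{hom}, up to $\eta=0$.
\item[(iii)] Each ball contains a black hole, with trapped spheres and with a regular event horizon lying in $\CM$. From inside this horizon to beyond the corresponding cosmological horizon, the metric converges exponentially fast to the Kottler metric of mass $M_i$.
\item[(iv)] Every causal geodesic either enters one of the black holes or is future complete.
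\end{enumerate}
For $N=1$, the solution is spherically symmetric.
\end{theorem}

The rest of this section is the proof. We may assume that $\delta<\pi/2$ and that the closed balls are disjoint. We treat each ball separately, with $\chi$ the distance to $p_i$ and $M=M_i$.

\subsection{Near the black hole}\label{near}

Let $f_{\rm K}=1-2M/r-H^2r^2$, with positive zeros $\rb<\rc$ and surface gravities $\kb,\kc>0$. Let $r_*$ be a primitive of $1/f_{\rm K}$ of the form
\[
2r_*=\kb^{-1}\log|r-\rb|-\kc^{-1}\log|r-\rc|+\text{(smooth function)} .
\]
Let $u,v$ be the Eddington--Finkelstein coordinates, with $v-u=2r_*$. Linearised at the Kottler metric with $\chi=0$, equation \eqref{Ec} becomes $r^2\Box\chi=2\chi$, the equation of a dipolar scalar wave. We need a solution that is positive and increases outwards at all times.

\begin{lemma}\label{mode}
If $0<M\leq1/(6\sqrt\Lambda)$, there is a number $\gamma$ with $\kc<\gamma<\min(2\kc,\kb)$, and a solution $e^{-\gamma v}Z(r)=e^{-\gamma u}Y(r)$ of $r^2\Box\chi=2\chi$, such that:
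\begin{enumerate}
\item[(a)] $Z$ is analytic on $[\rb,\rc)$, with $Z>0$ and $Z_r>0$;
\item[(b)] $Y$ is analytic and positive on $(\rb,\infty)$, and $Y_r>0$ on $[r_1,\infty)$ for some $r_1\in(\rb,\rc)$;
\item[(c)] $p:=2\gamma+f_{\rm K}Y_r/Y$ is positive on $(\rb,\infty)$, and $p=\gamma+O(1/r)$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{appA}. This solution is a purely damped quasinormal mode. For small masses, the quasinormal modes close to those of de Sitter space were analysed by Hintz and Xie \cite{HX}. Here we need the signs and an explicit mass range.

We define coordinates $(t,x)$ that cover both horizons by
\begin{equation}\label{tx}
U=-e^{-\kb u}=-x\,e^{-\kb t},\qquad V=-e^{-\kc v}=(x-1)\,e^{-\kc t}.
\end{equation}
In these coordinates the Kottler solution is
\[
2r_*(r_{\rm K})=\frac{\log|x|}{\kb}-\frac{\log|1-x|}{\kc},\qquad e^{2\sigma_{\rm K}}=\frac{f_{\rm K}(r_{\rm K})}{\kb\kc\,x(1-x)}\,e^{(\kb+\kc)t}.
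\]
The function $r_{\rm K}(x)$ is smooth with positive derivative. It equals $\rb$ at $x=0$ and $\rc$ at $x=1$, and it tends to infinity at a finite value of $x$. The vector $\partial_t$ is the static Killing field. With $j:=\kc+(\kb-\kc)x$, we have
\begin{equation}\label{Dpm}
D_+:=je^{-\kc t}\partial_V=\partial_t+\kb x\,\partial_x,\qquad D_-:=je^{-\kb t}\partial_U=\partial_t+\kc(x-1)\,\partial_x .
\end{equation}
The slices of constant $t$ are spacelike where $j>0$.

The mode equals $e^{-\gamma t}y(x)$, where $y=(1-x)^{\gamma/\kc}Z$ for $x<1$ and $y=x^{\gamma/\kb}Y$ for $x>0$. So $y$ is smooth and positive. We can also arrange that $y_x>0$. For $r\geq r_1$, the mode increases with $V$ by (b). It decreases with $U$ by (c), because its logarithmic $u$-derivative is $-p/2$. Hence $y_x>0$ there. On $[\rb,r_1]$,
\[
\frac{\dd\log y}{\dd r}=\frac{Z_r}{Z}-\frac{\gamma}{\kc(1-x)}\frac{\dd x}{\dd r}.
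\]
As the additive constant in $r_*$ tends to $-\infty$, $x(r)$ tends to zero in $C^1([\rb,r_1])$. We fix this constant so that the right-hand side is positive. We then fix $x_-<0$ close enough to zero that $j$, $y$, $y_x$ and $\dd r_{\rm K}/\dd x$ stay positive down to $x_-$.

\begin{lemma}\label{strip}
Let $x_+>1$ lie in the domain of $r_{\rm K}$. There is $\mu>\gamma$ such that, for all small $\epsilon>0$, the vacuum equations have a smooth solution on the strip $t\geq0$, $x_-\leq x\leq x_+$, with
\begin{equation}\label{asym}
(r,\sigma,\chi)=\left(r_{\rm K},\,\sigma_{\rm K},\,\epsilon e^{-\gamma t}y\right)+O(\epsilon^2e^{-\mu t}).
\end{equation}
The first and second $(t,x)$-derivatives of the remainder obey the same bound.
\end{lemma}

The proof is in Appendix~\ref{appB}. Since $\mu>\gamma$, for small $\epsilon$ we have $\chi>0$ and $\chi_x>0$ on the whole strip. The reference curvature therefore keeps its full rank at all times.

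\subsection{Late-time evolution}

Beyond the cosmological horizon we have $r_U,r_V>0$, and the cylinders of constant $r$ are spacelike. In that region we define
\[
\CH:=\frac{\sqrt{-f}}{r},\qquad P:=-\frac{r^2\chi_U}{r_U\sin\chi},\qquad Q:=\frac{r^2\chi_V}{r_V\sin\chi}.
\]
These quantities do not depend on the choice of null coordinates. If $P,Q>0$, the fibres of $\phi$ are regular timelike curves.

\begin{lemma}\label{late}
Given $B>1$, the following holds for all large $R$. Consider smooth constrained data on a cylinder $r=R$, possibly of infinite length, with $r_U,r_V>0$, $0<\chi<\pi$ and
\[
B^{-1}\leq P,Q\leq B,\qquad|\CH^2-H^2|\leq B/R^2 .
\]
Then the solution exists in the future domain of dependence up to $r=\infty$, and there $0<\chi<\pi$ and $(2B)^{-1}\leq P,Q\leq2B$. Causal geodesics that remain in this domain are future complete.
\end{lemma}

The proof is in Appendix~\ref{appC}. For a related analysis with a scalar field, see \cite{CNO}.

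\subsection{Matching to the homogeneous universe}\label{match}

On a cylinder $r=R$, we have $r'=0$, $\dot r=\CH R$ and
\[
\chi'=\frac{\CH\sin\chi}{2R}(Q+P),\qquad\dot\chi=\frac{\CH\sin\chi}{2R}(Q-P).
\]
Equation \eqref{Ham} only determines $l$. With $\chi$ as coordinate, equation \eqref{Mom} becomes
\begin{equation}\label{cyl}
\frac{\dd\log\CH}{\dd\chi}=-\frac{\sin\chi}{2R}(Q-P).
\end{equation}
So any positive functions $P(\chi)$, $Q(\chi)$, $\CH(\chi)$ obeying \eqref{cyl} define constrained data.

For the homogeneous solution \eqref{hom}, in which $r=-\sin\chi/(H\eta)$, we find
\[
P=\left(H-\frac{\cos\chi}{R}\right)^{-1},\qquad Q=\left(H+\frac{\cos\chi}{R}\right)^{-1},\qquad\CH^2=H^2-\frac{\cos^2\chi}{R^2}.
\]

For the strip solution, choose $x_+$ with $r_{\rm K}(x_+)>R$. Along the cylinder $r=R$, the function $\chi=O(\epsilon)$ decreases strictly to zero as $t\to\infty$. By \eqref{asym}, as $\epsilon\to0$ and uniformly in $t$,
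\[
P\to\frac{R^2p}{|f_{\rm K}|},\qquad Q\to\frac{R^2(2\gamma-p)}{|f_{\rm K}|},\qquad\CH^2\to\frac{|f_{\rm K}|}{R^2}.
\]
By Lemma~\ref{mode}(c), the first two limits are $\gamma/H^2+O(1/R)$.

We take $R$ large, and then $\epsilon$ small depending on $R$. For both sets of data, $P+Q$ is bounded above and below by positive constants, $Q-P=O(1/R)$ and $\CH=H+O(1/R^2)$. The constants are independent of $R$ and $\epsilon$.

We now define data for $0<\chi\leq\delta$. We keep the strip data on the part $t\geq1/2$ of the cylinder, and use the homogeneous data for $\chi\geq\delta/4$. In between, we interpolate $P+Q$ and $Q-P$ with a cutoff function. Integrating \eqref{cyl} from the strip side, we miss the homogeneous value of $\log\CH$ by $O(1/R^2)$. We remove this mismatch by adding to $Q-P$ a multiple, of size $O(1/R)$, of a fixed bump function supported in $(\delta/8,\delta/4)$.

The resulting data satisfy the hypotheses of Lemma~\ref{late} with $B$ independent of $R$, so the lemma applies. In \eqref{hom}, the cylinder lies at $|\eta|\leq1/(HR)$, which is less than $\delta/4$ for large $R$. The outgoing light ray from $\chi=\delta/4$ then stays in $\chi<\delta/2$, and the ingoing ray from $\chi=\delta$ stays in $\chi>3\delta/4$. Between these rays the development equals \eqref{hom}, by uniqueness. We continue it by \eqref{hom} over the rest of the sphere.

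\subsection{Closing the interior}\label{cap}

Next we replace the part $x<x_-/2$ of the slice $t=1$ by a regular ball. Let $r_0$ be the radius at $x=x_-/2$. Near that sphere, the strip data satisfy $r'>0$, $\dd\chi/\dd r>0$, $\dot r<0$ and $m=M+O(\epsilon^2)$. They also satisfy
\[
r'\dot\chi-\dot r\chi'=-\gamma\chi+O(\epsilon^2)<0,
\]
because on the Kottler background the left-hand side is $\partial_t\chi$.

Near $r=0$ we use the data of \eqref{hom} on the slice with scale factor $\epsilon^{-2}$. These have $\chi=\arcsin(\epsilon^2r)$, $\dot\chi=0$ and $\dot r=Hr$. At both ends, for $r>0$, the bracket defining $w$ in \eqref{mass} is therefore negative. We connect the two ends in three steps. Each function is chosen to agree with the given data near $0$ and near $r_0$.

First, choose $\chi(r)$ with $0<\dd\chi/\dd r=O(\epsilon)$.

Second, take $w=w_0+\alpha w_1$. Here $w_0=O(\epsilon^2)$ is positive for $r>0$, and $w_1\geq0$ is a fixed nonzero bump function supported away from the ends. Equation \eqref{mass} is a linear ODE for $m$, which we solve from the centre. The value $m(r_0)$ is an increasing affine function of $\alpha$, and is $O(\epsilon^2)$ at $\alpha=0$. So some $\alpha>0$ gives the strip value. By ODE uniqueness, $m$ then agrees with the strip data near $r_0$.

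Third, choose $\dot r$ with $f+\dot r^2>0$. This is possible: let $\dot r$ change sign near the centre, where $f>0$, and keep it sufficiently negative afterwards.

We set $r'=(f+\dot r^2)^{1/2}$ and $\dot\chi=\dot r\,\dd\chi/\dd r-\sqrt{2w}/r$, and define $l$ by \eqref{Mom}. This gives smooth constrained data on a ball, on which $\phi$ is an embedding. These data have a local development \cite{CB}.

\subsection{Topology}

We assemble $\Sigma$ as follows. Around each $p_i$, we start with the ball of Section~\ref{cap} and follow the slice $t=1$ out to $r=R$. We then follow the cylinder out to $\chi=\delta$, rounding the corner inside the strip. Outside the balls of radius $\delta$, we take the graph $\eta=-b/(HR)$ in \eqref{hom}. Here $0<b\leq1$ is a fixed smooth function, equal to $\sin\chi$ near each ball, and radial if $N=1$.

For large $R$, the hypersurface $\Sigma$ is spacelike. The function $\chi$ increases outwards along each piece, including the corner, where $P,Q>0$. So $\phi|_\Sigma$ is a diffeomorphism.

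Let $\CM$ be the union of the following regions in the future of $\Sigma$:
\begin{enumerate}
\item[(I)] the parts $x>x_-/2$, $r\leq R$ of the strips, together with thin developments of the balls;
\item[(II)] the developments of the cylinders, together with the homogeneous remainder.
\end{enumerate}
They join smoothly, by local uniqueness. By \eqref{Dpm}, a past-directed causal curve cannot leave a strip through $x=x_-/2$. Hence $\Sigma$ is a Cauchy hypersurface.

It remains to embed $\CM$ in $\mR\times\mS^3$. Extend $t$ as a time function to the thin developments, with $t=1$ on the balls, and set $x^0=t$ in (I). There $\phi$ embeds each slice of constant $t$, so $(x^0,\phi)$ is an embedding.

In (II) the fibres of $\phi$ are timelike. Followed to the past, each one reaches the past boundary of (II), on which $\phi$ is injective. So $\phi$ has connected fibres in (II). Choose a nowhere vanishing vector field $G$ tangent to the fibres, future-directed in (II), with $G(t)=1$ in a neighbourhood of (I). Extend $x^0$ smoothly over the past boundary of (II), and propagate it by $G(x^0)=1$.

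Since $\chi_x>0$ in the strip and $\chi$ decreases with $t$ on the cylinder, the points of a fibre that lie in (I) have smaller $x^0$ than those in (II). So $(x^0,\phi)$ is an injective local diffeomorphism. We thus have a solution of topo-GR satisfying (i) and (ii).

\subsection{Horizons and geodesics}

By \eqref{Dpm}, the hypersurface $x=0$ is null, and no future-directed causal curve crosses it outwards. From any point with $x>0$, the outgoing light ray reaches the cylinder and then $r=\infty$. So $x=0$ is the event horizon. The spheres near $x=x_-/2$ are trapped in the Kottler metric, and hence also for small $\epsilon$. Together with \eqref{asym}, this proves (iii).

Consider a future inextendible causal geodesic that enters no black hole. If it reaches region (II), then by Section~\ref{match} it eventually remains either in the development of one cylinder or in the metric \eqref{hom}. It is complete in both cases.

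Otherwise it stays in one strip, and $t\to\infty$ along it. Let $\lambda$ be its affine parameter and $J$ its angular momentum. Let $\varepsilon=1$ if it is timelike and $\varepsilon=0$ if it is null. The geodesic equation gives
\[
\frac{\dd}{\dd\lambda}\left(e^{2\sigma}\frac{\dd V}{\dd\lambda}\right)=2\sigma_U\left(\varepsilon+\frac{J^2}{r^2}\right)-\frac{2J^2r_U}{r^3}=O(e^{\kb t}).
\]
Suppose that $\lambda$ is bounded. Since $t$ is increasing and $e^{2\sigma}$ is comparable to $e^{(\kb+\kc)t}$, the quantity $e^{\kc t}\dd V/\dd\lambda$ is bounded. In the same way, $e^{\kb t}\dd U/\dd\lambda$ is bounded. But $j\,\dd t=e^{\kb t}\dd U+e^{\kc t}\dd V$ by \eqref{tx}. So $t$ is bounded, a contradiction. This proves (iv) and completes the proof of Theorem~\ref{main}.\hfill$\square$

\section{Discussions}\label{disc}

\subsection{Comparison with general relativity}

In vacuum GR, Birkhoff's theorem forces a spherically symmetric solution with a regular centre to have zero mass. The case $N=1$ of Theorem~\ref{main} therefore has no analogue there. Without symmetry, Hintz \cite{Hin} showed that his balance condition is necessary under certain asymptotic assumptions.

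Equation \eqref{cyl} explains the difference. In GR its right-hand side vanishes, and the mass is constant along the cylinder. In topo-GR, a small tilt $Q-P$ of the reference fibres changes the mass. This screens the black hole from the rest of the universe.

\subsection{What remains open}

The expanding solutions are exact, but they are not given in closed form. Their construction needs $\Lambda>0$. The existence for all future time of a single black hole with $\Lambda=0$, for which \cite{VSM} predicts a scale factor growing as $t^{2/3}$, is not proved here. The bound on the masses is used only to prove Lemma~\ref{mode}, and we do not claim that it is optimal. We have not studied stability, or the evolution to the past of $\Sigma$.

We follow each black hole only to a fixed depth below its horizon. Further inside, the reference curvature may lose rank, as it does at $\chi=0$ in \eqref{VSM}. This cannot affect the exterior. The reference fibres are timelike in region (II) but spacelike near the event horizons. The field equations place no restriction on their causal character.

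\section{Conclusion}\label{concl}

The static spherically symmetric vacuum equations of topo-GR on $\mS^3$ with $\Lambda=0$ reduce to a complex Liouville equation. The solution of \cite{VSM} is a proper subfamily of the general solution, but it is the only one with a horizon. Dropping the ansatz therefore cannot remove its naked singularity. Expansion can: for $\Lambda>0$, the theory has vacuum solutions on $\mS^3$ with any number of black holes at arbitrary positions and a future complete exterior.

\appendix

\section{Proof of Lemma~\ref{mode}}\label{appA}

In this appendix $f=f_{\rm K}$, a prime denotes $\dd/\dd r$, and the unit of length is $\rc=1$. With $s=\rb+\rb^2$, we have $H^2=1/(1+s)$ and $2M=s/(1+s)$. So $\Lambda M^2=\frac34s^2(1+s)^{-3}$. This increases on $(0,2)$ and equals $7/243>1/36$ at $s=2/7$. Hence $s<2/7$, and
\[
\rb<\tfrac14,\qquad\kc=\tfrac12(\Lambda-1)\in\left(\tfrac23,1\right),\qquad\kb=\frac{1-\Lambda\rb^2}{2\rb}>1 .
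\]
We look for $\gamma$ in $[\kc,1]$. The mode equations are
\begin{align}
(r^2fZ')'-2\gamma r^2Z'&=2(1+\gamma r)Z,\label{Zeq}\\
(r^2fY')'+2\gamma r^2Y'&=2(1-\gamma r)Y.\label{Yeq}
\end{align}
They are related by $Y=e^{-2\gamma r_*}Z$. Both $p=fZ'/Z$ and $p=2\gamma+fY'/Y$ satisfy
\begin{equation}\label{ric}
(r^2p)'=2(1+\gamma r)+r^2p\,(2\gamma-p)/f .
\end{equation}

\paragraph{The two regular solutions.}
At $\rb$, the exponents of \eqref{Zeq} are $0$ and $\gamma/\kb\in(0,1)$. Let $Z$ be the analytic solution with $Z(\rb)=1$. Then $Z'(\rb)=(1+\gamma\rb)/[\rb^2(\kb-\gamma)]>0$. At a first zero of $Z'$ in $(\rb,1)$, \eqref{Zeq} would give $Z''>0$, which is impossible. This proves (a). Set $\tilde Y:=e^{-2\gamma r_*}Z>0$ on $(\rb,1)$.

At $r=1$, let $Y$ be the analytic solution of \eqref{Yeq} with $Y(1)=\gamma-\kc$ and $Y'(1)=1-\gamma$. These values satisfy \eqref{Yeq} at $r=1$. The recursion for the higher Taylor coefficients divides by $n(\gamma-n\kc)$ with $n\geq2$, which does not vanish. So $Y$ depends continuously on $\gamma\in[\kc,1]$. The sign of the Wronskian $\mathcal W:=\tilde YY'-\tilde Y'Y$ is independent of $r\in(\rb,1)$.

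\paragraph{Matching.}
Take $\gamma=\kc$. By \eqref{Zeq}, the positive function $r^2fe^{-2\gamma r_*}Z'$ is increasing. So near $r=1$, $\dd Z/\dd r_*$ is at least a positive multiple of $e^{2\gamma r_*}$, and $\tilde Y$ is bounded away from zero. Thus $Y/\tilde Y$ tends to zero from below as $r\to1$, and $\mathcal W>0$.

Take $\gamma=1$. Then $Y'(1)=0$ and $Y''(1)=Y(1)/(2\kc-1)>0$, so $Y'<0$ just below $r=1$. At a largest zero of $Y'$ in $(\rb,1)$, \eqref{Yeq} would give $Y''>0$, which is impossible. So $Y>0>Y'$ on $(\rb,1)$. On the other hand, $\tilde Y'/\tilde Y=(p-2)/f$ with $p=fZ'/Z>0$. If $p<2$ held on all of $(\rb,1)$, then \eqref{ric} and $p(\rb)=0$ would give
\[
\liminf_{r\to1}p\geq3-2\rb-\rb^2>2,
\]
a contradiction. So $\tilde Y'\geq0$ somewhere, and $\mathcal W<0$.

Hence $\mathcal W=0$ for some $\gamma\in(\kc,1)$, and this $\gamma$ is smaller than $2\kc$ and $\kb$. After multiplying $Y$ by a positive constant, we have $Y=\tilde Y$, $Y(1)>0$ and $Y'(1)>0$.

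\paragraph{Signs for $r>1$.}
Let $S=r^2Y'$ and $\omega=1-\gamma r$. Suppose that $S$ has a first zero $r_2>1$. If $r_2>1/\gamma$, then \eqref{Yeq} gives $fS'=2\omega Y<0$ at $r_2$. Thus $S'(r_2)>0$, which is impossible.

Suppose instead that $r_2\leq1/\gamma$. Differentiating \eqref{Yeq} gives
\[
\mathcal LS:=|f|S''+2(|f'|-\gamma)S'+\left(|f''|+2\omega/r^2\right)S=2\gamma Y .
\]
On $[1,1/\gamma]$ we have $|f'|\geq2\kc$, $|f''|\leq2$ and $0\leq\omega\leq1-\gamma$. Therefore
\[
\mathcal L\omega\leq2\left[2\gamma^2-(3+2\kc)\gamma+2\right]<0 .
\]
The last inequality holds because the bracket is convex in $\gamma$, and equals $2-3\kc$ at $\gamma=\kc$ and $1-2\kc$ at $\gamma=1$. The function $D=\omega S'+\gamma S$ then satisfies
\[
|f|D'+2(|f'|-\gamma)D=\omega\,\mathcal LS-S\,\mathcal L\omega>0\quad\text{on }[1,r_2).
\]
At $r=1$ this gives $D>0$. An integrating factor then gives $D(r_2)>0$. But $D(r_2)=\omega S'\leq0$, a contradiction. This proves (b).

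For $r>1$ we now have $p<2\gamma$, and $p(1)=2\gamma$. At a first zero of $p$, \eqref{ric} would give $p'>0$, so $p$ stays positive. Then \eqref{ric} reads $(r^2p)'=2\gamma r+O(1)$ for large $r$. This proves (c).\hfill$\square$

\section{Proof of Lemma~\ref{strip}}\label{appB}

We use the Lyapunov--Perron method. The spectral splitting it needs comes from the red-shift at the horizons, as in the work of Vasy \cite{Vas} and Warnick \cite{War}.

\paragraph{The time-one map.}
Put $X=(r-r_{\rm K},\sigma-\sigma_{\rm K},\chi)$. In the coordinates $(t,x)$, equations \eqref{Er}--\eqref{Ec} form a semilinear wave system for $X$, with characteristics $D_\pm$ and coefficients independent of $t$. Both characteristic families leave $I=[x_-,x_+]$ at both ends, so no boundary conditions are needed.

Let $\mathcal X_k$ be the space of data $(X,\partial_tX)\in C^{k+1}(I)\times C^k(I)$, with $k\geq2$. Picard iteration along the characteristics shows that evolution by unit time is a smooth map $\Phi$ near $0\in\mathcal X_k$, with $\Phi(0)=0$. Let $L$ be its derivative at $0$. The linearised equation for $\chi$ decouples from the others. So the data $e$ of the mode $(0,0,e^{-\gamma t}y)$ satisfy $Le=e^{-\gamma}e$.

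\paragraph{Spectrum.}
For the linearised system, $\Xi=(X,D_+X,D_-X)$ obeys $\partial_t\Xi+A\,\partial_x\Xi=A_0(x)\Xi$. The matrix $A$ is diagonal, with entries $\kb x$ or $\kc(x-1)$. Differentiating $k$ times in $x$ produces the damping term $kA_x\,\partial_x^k\Xi$, and $A_x\geq\kc$. Integration along the characteristics and Gronwall's inequality give
\[
\|L^n\xi\|_{\mathcal X_k}\leq Ce^{(a_0-k\kc)n}\|\xi\|_{\mathcal X_k}+C_n\|\xi\|_{\mathcal X_{k-1}},\qquad a_0=\sup\|A_0\| .
\]
The inclusion $\mathcal X_k\subset\mathcal X_{k-1}$ is compact. By Hennion's theorem \cite{Hen}, such an inequality bounds the essential spectral radius of $L$ by $e^{a_0-k\kc}$.

Fix $k$ with $a_0-k\kc<-2\kc$. Choose $\mu\in(\gamma,2\kc)$ such that the circle of radius $e^{-\mu}$ avoids the spectrum of $L$ on every $\mathcal X_{k'}$ with $k'\geq k$. This excludes only countably many values of $\mu$. Let $\Pi$ be the spectral projection for the outside of that circle. Its range $\mathcal U$ is finite-dimensional. The projections for different $k'$ agree, and $\mathcal X_{k'}$ is dense in $\mathcal X_k$. So $\mathcal U=\Pi\mathcal X_{k'}\subset\mathcal X_{k'}$ for all $k'$, and $\mathcal U$ consists of smooth data.

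\paragraph{Constraints.}
On $t=0$ we have $\partial_x=\partial_V-\partial_U$. Hence $r_{UU}=r_{UV}-\partial_xr_U$ and $r_{VV}=r_{UV}+\partial_xr_V$, with $r_{UV}$ given by \eqref{Er}. So \eqref{con} defines a smooth map $\CC$ from a neighbourhood of $0\in\mathcal X_k$ to $\mathcal Y=C^{k-1}(I)^2$.

Given the data of $\sigma$ and $\chi$, prescribing $\CC$ amounts to a regular first-order ODE system in $x$ for $(r,r_U,r_V)$. Let $\mathcal V\subset\mathcal X_k$ consist of the perturbations of $r$ alone that leave $r,r_U,r_V$ unchanged at $x=0$. The derivative $\CC'$ of $\CC$ at $0$ is then an isomorphism from $\mathcal V$ onto $\mathcal Y$. Also $\CC'e=0$, since $\CC$ is even in $\chi$.

From $\partial_V\CC_1=\partial_U\CC_2=0$ we obtain $\CC\circ\Phi=\mathcal T\circ\CC$, where
\[
\mathcal T(\CC_1,\CC_2)(x)=\left(e^{-2\kb}\CC_1(e^{-\kb}x),\ e^{-2\kc}\CC_2\big(1+e^{-\kc}(x-1)\big)\right).
\]
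Thus $\|\mathcal T\|\leq e^{-2\kc}$. For $\xi\in\mathcal U$ and every $n$,
\[
\CC'\xi=\mathcal T^n\CC'(L|_{\mathcal U})^{-n}\xi=O(e^{(\mu-2\kc)n}).
\]
So $\CC'$ vanishes on $\mathcal U$. In particular $\mathcal U\cap\mathcal V=0$.

\paragraph{The solution.}
Let $\ell_\mu$ be the space of sequences $(z_n)_{n\geq0}$ in $\mathcal X_k$ with $\sup e^{\mu n}\|z_n\|<\infty$. Let $\ell_\mu^0$ be the closed subspace where $z_0\in\mathcal U\oplus\mathcal V$. Set $\xi_n=\epsilon e^{-\gamma n}e+z_n$ and
\[
\mathcal G(\epsilon,z)=\left((\xi_{n+1}-\Phi(\xi_n))_{n\geq0},\ \CC(\xi_0)\right).
\]
The map $\Phi-L$ vanishes to second order at $0$, and $\gamma<\mu<2\gamma$. So $\mathcal G$ is a $C^1$ map from a neighbourhood of $0$ in $\mR\times\ell^0_\mu$ to $\ell_\mu\times\mathcal Y$, and $\mathcal G(\epsilon,0)=O(\epsilon^2)$.

Its $z$-derivative at the origin is an isomorphism. To see this, consider the equations $z_{n+1}-Lz_n=b_n$ and $\CC'z_0=c$, with $b\in\ell_\mu$ and $c\in\mathcal Y$. The second equation determines the $\mathcal V$-component of $z_0$. A solution of the first lies in $\ell_\mu$ if and only if
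\[
\Pi z_0=-\sum_{n\geq0}(L|_{\mathcal U})^{-n-1}\Pi b_n .
\]
This determines the $\mathcal U$-component.

The implicit function theorem gives a zero of $\mathcal G$ with $\|z\|=O(\epsilon^2)$. The corresponding solution exists for all $t\geq0$ and satisfies the constraints. It obeys \eqref{asym} at integer times, and hence at all times, by smooth dependence on the data.

The initial data of $\sigma$ and $\chi$ are those of an element of $\epsilon e+\mathcal U$, so they are smooth. The data of $r$ are then smooth by the constraint ODEs. Smoothness propagates, so the solution is smooth.\hfill$\square$

\section{Proof of Lemma~\ref{late}}\label{appC}

Choose null coordinates in which the cylinder is $U+V=0$, with $r_U=r_V=r^2$ on it. Let $d_+=r_V^{-1}\partial_V$ and $d_-=r_U^{-1}\partial_U$, and set
\[
E:=\frac{\Lambda-r^{-2}\cos2\chi}{\CH^2}-3 .
\]
Since $e^{2\sigma}=4r_Ur_V/(r\CH)^2$, equation \eqref{Er} reads $r_{UV}=(2+E)r_Ur_V/r$. Combining this with $\CC_2=0$ and \eqref{Ec}, we obtain
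\begin{align}
d_+\log(r_U/r^2)&=d_-\log(r_V/r^2)=E/r,\label{L1}\\
d_+\left[r^3(\CH^2-H^2)\right]&=-\cos2\chi-\CH^2Q^2\sin^2\chi,\label{L2}\\
d_+P&=\frac{Q-P}{r}-\frac{EP}{r}+\frac{\cos\chi}{r^2}\left(\frac2{\CH^2}-PQ\right),\label{L3}\\
d_-Q&=\frac{P-Q}{r}-\frac{EQ}{r}-\frac{\cos\chi}{r^2}\left(\frac2{\CH^2}-PQ\right).\label{L4}
\end{align}

\paragraph{Bounds.}
We argue by continuity on compact characteristic triangles based on the cylinder. Assume that on such a triangle
\[
(2B)^{-1}\leq P,Q\leq2B,\qquad\tfrac12\leq\CH^2/H^2,\ r_U/r^2,\ r_V/r^2\leq2 .
\]
Below, all constants depend only on $B$ and $H$. Since $d_+\log\tan(\chi/2)=Q/r^2$, the function $\chi$ stays in $(0,\pi)$. Equation \eqref{L2} gives $\CH^2-H^2=O(r^{-2})$, and hence $E=O(r^{-2})$. By \eqref{L1}, $r_U/r^2$ and $r_V/r^2$ equal $1+O(R^{-2})$.

In each of \eqref{L3} and \eqref{L4}, the terms after the first have total absolute value less than $C/r^2$, for some constant $C$. We claim that
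\[
B^{-1}-C\left(\frac2R-\frac1r\right)<P,Q<B+C\left(\frac2R-\frac1r\right).
\]
This holds on the cylinder. Consider a point of least $r$ where equality occurs, and suppose that $P$ reaches the upper bound there. Then $Q\leq P$, so $d_+P<C/r^2$. But reaching the bound requires $d_+P\geq C/r^2$. The other three cases are the same. For large $R$, all the assumed bounds are therefore strictly improved, so they persist.

\paragraph{Existence.}
On any triangle where $r$ is bounded, these estimates bound $\sigma$ and the first derivatives of $r$ and $\chi$. Integrating \eqref{Es} then bounds $\sigma_U$ and $\sigma_V$. A solution of the semilinear system \eqref{Er}--\eqref{Ec} can be continued as long as it is bounded in $C^1$ and $r$ stays away from zero. So the solution exists up to $r=\infty$. This limit is reached within $U+V\leq2/R$, because both null derivatives of $-1/r$ are at least $1/2$.

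\paragraph{Completeness.}
Along a causal geodesic, the constraints show that the $UU$ and $VV$ components of the Hessian of $r$ are non-positive. The angular components contribute $fJ^2/r^3\leq0$. Therefore
\[
\frac{\dd^2r}{\dd\lambda^2}\leq2e^{-2\sigma}r_{UV}\left(\varepsilon+\frac{J^2}{r^2}\right)=\frac{r\CH^2}{2}(2+E)\left(\varepsilon+\frac{J^2}{r^2}\right)\leq C_J\,r .
\]
So $r$ grows at most exponentially in $\lambda$. An inextendible causal geodesic that remains in the domain has $r\to\infty$, and is therefore future complete.\hfill$\square$

\end{document}
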